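\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cont{\mathfrak{c}}
\newcommand\eps{\varepsilon}
\newcommand\res{{\restriction}}
\newcommand\Fin{\operatorname{Fin}}

\title[The Pestov--Tkachenko problem for $\omega$-narrow groups]{The Pestov--Tkachenko problem for $\omega$-narrow groups and for powers of countably tight groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

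\begin{document}

\begin{abstract}
A topological group $G$ is a PT-group if its operations extend continuously over its Dieudonn\'e completion $\mu G$. For every integer $n\ge 1$, we construct in ZFC an $\omega$-narrow Boolean group $G$ such that:
\begin{itemize}
\item[(i)] $G^n$ has countable tightness, and so is a Moscow group and a PT-group;
\item[(ii)] $\mu(G^{n+1})$ is not homogeneous, and so $G^{n+1}$ is neither a Moscow group nor a PT-group.
\end{itemize}
This gives negative answers to two problems of Arhangel'skii and Tkachenko: whether every $\omega$-narrow group is a PT-group, and whether the square of a countably tight group must be a Moscow group or a PT-group.

We also prove that an abelian group carries an $\omega$-narrow group topology in which it is not a PT-group precisely when it is uncountable. On the other hand, every $\omega$-narrow $P$-group is a PT-group. The last statement was known under the Continuum Hypothesis.
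\end{abstract}

\maketitle

All spaces are Tychonoff, and all topological groups are Hausdorff. We write $\N=\{1,2,\dots\}$, $\omega=\N\cup\{0\}$, $\cont=|\R|$ and $\T=\R/\Z$. For a set $Z$, the family $\Fin(Z)$ of its {\em non-empty\/} finite subsets is directed by inclusion. The weight and the character of a space $X$ are $w(X)$ and $\chi(X)$.

For an abelian group $D$ and a set $J$, the group of finitely supported functions $J\to D$ is written $D^{(J)}$. Non-zero elements of an abelian group are {\em independent\/} if the sum of the cyclic groups they generate is direct. A group of exponent $2$ is called {\em Boolean}. A topological group $G$ is:
\begin{itemize}
\item[(i)] {\em $\omega$-narrow\/} if countably many translates of any non-empty open set cover $G$;
\item[(ii)] {\em countably tight\/} if every point in the closure of a set $A\subseteq G$ is in the closure of a countable subset of $A$;
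\item[(iii)] {\em Moscow\/} if the closure of every open subset of $G$ is a union of $G_\delta$-sets;
\item[(iv)] a {\em $P$-group\/} if all its $G_\delta$-sets are open.
\end{itemize}
The $\omega$-narrow groups are exactly the subgroups of products of second countable groups \cite[Section 3.4]{AT}. The Ra\u\i kov completion of $G$ is denoted by $\varrho G$.

A space is {\em Dieudonn\'e complete\/} if it embeds as a closed subspace into a product of metrizable spaces. We need the following standard facts about this property and about the Dieudonn\'e completion $\mu X$ of a space $X$; see \cite[8.5.13]{Eng} and \cite[Chapter 6]{AT}.
\begin{itemize}
\item[(D1)] $\mu X$ is the unique Dieudonn\'e complete space containing $X$ as a dense subspace such that every continuous map from $X$ to a metrizable space extends continuously over it.
\item[(D2)] Products and closed subspaces of Dieudonn\'e complete spaces are Dieudonn\'e complete. So are Lindel\"of spaces, spaces having a coarser metrizable topology, and Ra\u\i kov complete groups.
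\item[(D3)] A countably compact subset of a Dieudonn\'e complete space has compact closure.
\end{itemize}

\section{Introduction}

By a theorem of Comfort and Ross \cite{CR}, the operations of a pseudocompact group $G$ extend continuously over its Stone--\v Cech compactification, which in this case coincides with $\mu G$. In 1985 Pestov and Tkachenko asked whether, for an arbitrary topological group $G$, the space $\mu G$ can be made into a topological group containing $G$ as a subgroup; see \cite{Ar}. The groups for which this is possible are called {\em PT-groups}.

Two large classes of PT-groups are known. Arhangel'skii proved that every Moscow group is a PT-group, and that groups of countable tightness, countable cellularity or countable pseudocharacter are Moscow; see \cite{Ar} and \cite[Chapter 6]{AT}. The second class is defined through factorization of continuous functions. All $\R$-factorizable groups are PT-groups \cite[Chapter 8]{AT}, and these include precompact groups, Lindel\"of groups and subgroups of $\sigma$-compact groups. More recently, Xie and Tkachenko \cite{XT} extended this to simply $sm$-factorizable groups, and in particular to weakly Lindel\"of groups.

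The general question has a negative answer, found by Arhangel'skii \cite{Ar}. Arhangel'skii and Hu\v sek \cite{AH} then showed that, for every group $H$ which is not Dieudonn\'e complete, there is a Dieudonn\'e complete group $Y$ such that $Y\times H$ is not a PT-group. These examples left open how far the two positive results reach. Since $\R$-factorizable groups are $\omega$-narrow, and since the counterexamples are products, the following problems were raised; see \cite{Ar} and the open problems in \cite[Chapter 6]{AT}.

\begin{problem}\label{problem:narrow}
Is every $\omega$-narrow group a PT-group?
\end{problem}

\begin{problem}\label{problem:tight}
Let $G$ be a countably tight group. Is $G\times G$ a Moscow group? Is it a PT-group?
\end{problem}

Sanchis and Tkachenko \cite{ST} answered Problem \ref{problem:narrow} positively for subgroups of Lindel\"of $P$-groups and, assuming the Continuum Hypothesis, for all $\omega$-narrow $P$-groups. Concerning Problem \ref{problem:tight}, Todor\v cevi\'c \cite{To} found two countably tight groups whose product is not countably tight. However, uncountable tightness is no obstacle to being Moscow or a PT-group, as compact groups show.

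We answer both problems negatively in ZFC, with a single example (Theorem \ref{powers}). The Dieudonn\'e completion in this example is not even homogeneous. Problem \ref{problem:narrow} has a counterexample of size and weight $\omega_1$ (Theorem \ref{small}), and it has one on every uncountable abelian group (Theorem \ref{abelian}). We also obtain an $\omega$-narrow version of the Arhangel'skii--Hu\v sek theorem, in which one group $Y$ serves for all $H$ of character at most $\cont$ (Corollary \ref{test}). Finally, we remove the Continuum Hypothesis from the theorem of Sanchis and Tkachenko (Theorem \ref{Pgroups}).

The obstruction to extending the operations is a variant of the one in \cite{Ar,AH}, which goes back to Hu\v sek \cite{Hu}. Our main task is to realize it in an $\omega$-narrow group. We use a group of functions of two variables, with uniform convergence on each row and each column. (For separately continuous functions, a topology of this kind was studied in \cite{VM}.) The rows and columns are essentially step functions, so each of them ranges over a countable group. To control tightness, we combine the Hewitt--Marczewski--Pondiczery theorem with a transfinite recursion over closed subsets of powers of the Cantor set. This recursion, and the induction on dimension that goes with it, adapt a method of Przymusi\'nski \cite{Pr1,Pr2}.

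\section{Funnels and the Dieudonn\'e completion of a product}

\begin{definition}
Let $Z$ be a set of infinite cardinality $\kappa$, and let $p$ be a point of a space $X$. A {\em $\kappa$-funnel at $p$\/} consists of open sets $U_s\subseteq X$ and points $x_s\in U_s$, for $s\in\Fin(Z)$, and open neighbourhoods $N_z$ of $p$, for $z\in Z$, such that:
\begin{itemize}
\item[(F1)] the net $(x_s)_{s\in \Fin(Z)}$ converges to $p$;
\item[(F2)] $U_s\cap N_z=\emptyset$ whenever $z\notin s$;
\item[(F3)] every point of $X\setminus\{p\}$ has a neighbourhood meeting $U_s$ for only finitely many $s$.
\end{itemize}
\end{definition}

By (F2), all $x_s$ differ from $p$. The next proposition is the form of Hu\v sek's argument that we need.

\begin{proposition}\label{function}
Suppose that $X$ has a $\kappa$-funnel at $p$, and that $q$ is a point of character at most $\kappa$ in a space $H$. Then there is a continuous function $F:(X\times H)\setminus\{(p,q)\}\to\R$ such that $F(x_s,q)\ge |s|$ for all $s\in\Fin(Z)$.
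\end{proposition}

\begin{proof}
Let $\{V_z:z\in Z\}$ be a base of open neighbourhoods of $q$, and put $W_s=U_s\times\bigcap_{z\in s}V_z$. By (F3), the family $(W_s)$ is locally finite at each point $(x,h)$ with $x\ne p$.

Consider a point $(p,h)$ with $h\neq q$, and choose $z$ with $h\notin\overline{V_z}$. The neighbourhood $N_z\times(H\setminus\overline{V_z})$ of $(p,h)$ misses every $W_s$. For $z\in s$ this follows from the definition of $W_s$, and for $z\notin s$ it follows from (F2).

Thus $(W_s)$ is locally finite at all points other than $(p,q)$. Choose continuous functions $f_s:X\times H\to[0,|s|]$ vanishing outside $W_s$ with $f_s(x_s,q)=|s|$, and let $F=\sum_s f_s$.
\end{proof}

\begin{corollary}\label{homogeneous}
Let $Y$ be a topological group with a $\kappa$-funnel at the identity, and let $H$ be a topological group with $\chi(H)\le\kappa$. For $G=Y\times H$, these conditions are equivalent:
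\begin{itemize}
\item[(i)] $G$ is Dieudonn\'e complete;
\item[(ii)] $G$ is a PT-group;
\item[(iii)] the space $\mu G$ is homogeneous.
\end{itemize}
\end{corollary}

\begin{proof}
Only (iii)$\to$(i) needs a proof. Call a point $z\in\mu G$ {\em removable\/} if every continuous real function on $\mu G\setminus\{z\}$ extends continuously over $\mu G$. By (D1), every point of $\mu G\setminus G$ is removable. It suffices to show that the identity $e$ of $G$ is not removable, for then (iii) forces $\mu G\setminus G=\emptyset$.

By Proposition \ref{function} and (F1), some continuous $F:G\setminus\{e\}\to\R$ is unbounded in every neighbourhood of $e$. Given $z\in\mu G\setminus\{e\}$, take a continuous $u:\mu G\to[0,1]$ equal to $0$ near $e$ and to $1$ near $z$. The product $uF$, with value $0$ at $e$, is continuous on $G$, so it extends over $\mu G$. Hence $F$ extends continuously over a neighbourhood of $z$. These local extensions agree on overlaps, because $G$ is dense. They define a continuous function on $\mu G\setminus\{e\}$ which is unbounded in every neighbourhood of $e$.
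\end{proof}

All our examples come from the following theorem.

\begin{theorem}\label{main}
Let $\omega\le\kappa\le\cont$ and $n\in\omega$. Let $D$ be a countable abelian group and $d\in D\setminus\{0\}$. Then the group $Y=D^{(\kappa)}$ has a group topology with the following properties:
\begin{itemize}
\item[(i)] $Y$ is $\omega$-narrow, $w(Y)\le\kappa$, and $Y$ has a coarser metrizable topology;
\item[(ii)] $Y^{n+1}$ has a $\kappa$-funnel at $0$ whose points $x_s$ are independent and have the same order as $d$;
\item[(iii)] if $\kappa=\cont$ and $D=\Z(2)$, then $Y^n$ is countably tight.
\end{itemize}
\end{theorem}

We prove it in Section \ref{proof:section}, after drawing its consequences.

\begin{corollary}\label{test}
Let $\omega\le\kappa\le\cont$. There is an $\omega$-narrow Boolean group $Y$ with $w(Y)\le|Y|=\kappa$ such that, for every topological group $H$ with $\chi(H)\le\kappa$, these conditions are equivalent:
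\begin{itemize}
\item[(i)] $H$ is Dieudonn\'e complete;
\item[(ii)] $Y\times H$ is a PT-group;
\item[(iii)] $\mu(Y\times H)$ is homogeneous.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $n=0$ and $D=\Z(2)$. By (D2), $Y$ is Dieudonn\'e complete, so $Y\times H$ is Dieudonn\'e complete exactly when $H$ is. Now use Corollary \ref{homogeneous}.
\end{proof}

\section{The Pestov--Tkachenko problem for $\omega$-narrow groups}

Let $D$ be a countable discrete abelian group and $d\in D\setminus\{0\}$. We write $\Sigma(D)$ for the subgroup of $D^{\omega_1}$ formed by the functions with countable support. It is $\omega$-narrow and has weight $\omega_1$. For $0<\alpha<\omega_1$, let $h_\alpha\in\Sigma(D)$ be equal to $d$ on $[0,\alpha)$ and to $0$ elsewhere. Let $q\in D^{\omega_1}\setminus\Sigma(D)$ be the constant function with value $d$. The following facts are well known.

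\begin{lemma}\label{Sigma}
\begin{itemize}
\item[(i)] The elements $h_\alpha$ are independent and have the same order as $d$. They form a countably compact set, and the net $(h_\alpha)$ converges to $q$.
\item[(ii)] No subgroup of $\Sigma(D)$ containing all $h_\alpha$ is Dieudonn\'e complete.
\item[(iii)] If $X$ is a countably tight abelian group, then so is $X\times\Sigma(D)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $0=\alpha_0<\alpha_1<\dots<\alpha_k$, then $\sum_{i=1}^k m_ih_{\alpha_i}$ takes the value $m_kd$ at $\alpha_{k-1}$. This gives independence. The map $\alpha\mapsto h_\alpha$ is continuous on the countably compact ordinal space $[1,\omega_1)$. The other assertions are clear.

(ii) follows from (i) and (D3).

(iii) Let $(0,0)$ be in the closure of $A\subseteq X\times\Sigma(D)$. For every finite $u\subseteq\omega_1$, choose a countable set $A_u\subseteq\{(x,h)\in A:h\res u=0\}$ whose projection to $X$ has $0$ in its closure. Closing off in $\omega$ steps, we find a countable $C\subseteq\omega_1$ which contains the support of $h$ whenever $u\subseteq C$ is finite and $(x,h)\in A_u$. For an arbitrary finite $u\subseteq\omega_1$, every $(x,h)\in A_{u\cap C}$ then satisfies $h\res u=0$. So $(0,0)$ is in the closure of the countable set $\bigcup\{A_u:u\subseteq C\text{ finite}\}$.
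\end{proof}

We begin with Problem \ref{problem:narrow}.

\begin{theorem}\label{small}
There is an $\omega$-narrow Boolean group $G$ with $|G|=w(G)=\omega_1$ such that $\mu G$ is not homogeneous. In particular, $G$ is not a PT-group.
\end{theorem}

\begin{proof}
Take $Y$ from Corollary \ref{test} for $\kappa=\omega_1$, and let $H$ be the subgroup of $\Sigma(\Z(2))$ generated by all $h_\alpha$. By Lemma \ref{Sigma}(ii), the group $G=Y\times H$ has a non-homogeneous Dieudonn\'e completion. Clearly $w(G)\le|G|=\omega_1$, and $G$ is not second countable by (D2).
\end{proof}

Neither cardinal can be lowered, since Lindel\"of groups are Dieudonn\'e complete. The case $n=1$ of the next theorem answers Problems \ref{problem:narrow} and \ref{problem:tight} together.

\begin{theorem}\label{powers}
For every $n\in\N$ there is an $\omega$-narrow Boolean group $G$ such that:
\begin{itemize}
\item[(i)] $G^n$ is countably tight, and hence is a Moscow group and a PT-group;
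\item[(ii)] $\mu(G^{n+1})$ is not homogeneous, and hence $G^{n+1}$ is neither a Moscow group nor a PT-group.
\end{itemize}
\end{theorem}

\begin{proof}
Take $Y$ from Theorem \ref{main} for this $n$, $\kappa=\cont$ and $D=\Z(2)$. Let $G=Y\times\Sigma(D)$. For every $k\in\N$, the group $G^k$ is topologically isomorphic to $Y^k\times\Sigma(D)$. Therefore $G^n$ is countably tight by Lemma \ref{Sigma}(iii).

By Lemma \ref{Sigma}(ii) and (D2), $G^{n+1}$ is not Dieudonn\'e complete. As $\chi(\Sigma(D))=\omega_1\le\cont$, Corollary \ref{homogeneous} shows that $\mu(G^{n+1})$ is not homogeneous. The remaining assertions follow from Arhangel'skii's theorems that countably tight groups are Moscow and that Moscow groups are PT-groups.
\end{proof}

The same construction shows that Ra\u\i kov completion can destroy the Moscow property.

\begin{corollary}
There is an $\omega$-narrow Moscow group $\Gamma$ such that $\varrho\Gamma$ is not Moscow.
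\end{corollary}

\begin{proof}
Take $Y$ from Theorem \ref{main} for $n=0$, $\kappa=\omega_1$ and $D=\Z(2)$. The group $D^{\omega_1}$ is separable \cite[Theorem 2.3.15]{Eng}. Let $(g_m)_{m\in\N}$ list a dense subset of it, with each term repeated infinitely often. Since the $x_s$ are linearly independent over $\Z(2)$, there is a homomorphism $Y\to D^{\omega_1}$ sending each $x_s$ to $g_{|s|}$. Let $\Gamma$ be its graph. Then $\Gamma$ is $\omega$-narrow and has a coarser metrizable topology. Its points are therefore $G_\delta$-sets, and so $\Gamma$ is Moscow.

By (F1), the closure of $\Gamma$ in $Y\times D^{\omega_1}$ contains every $(0,g_m)$. This closure is thus a subgroup which contains $\{0\}\times D^{\omega_1}$ and projects onto $Y$, so it is the whole product. Consequently, $Y\times\Sigma(D)$ is a dense subgroup of $\varrho\Gamma$. By Corollary \ref{homogeneous} and Lemma \ref{Sigma}(ii), this subgroup is not a PT-group, so it is not Moscow. Since dense subspaces inherit the Moscow property, $\varrho\Gamma$ is not Moscow either.
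\end{proof}

Among abelian groups, countability is the only algebraic obstacle to a counterexample.

\begin{theorem}\label{abelian}
For an abelian group $A$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $A$ has an $\omega$-narrow group topology in which it is not a PT-group;
\item[(ii)] $A$ is uncountable.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\to$(ii) holds because countable spaces are Dieudonn\'e complete.

(ii)$\to$(i) The group $A$ has uncountable rank \cite{Fu}, so it contains a copy of $C^{(\omega_1)}$, where $C=\Z$ or $C=\Z(p)$ for some prime $p$. Let $D=\mathbb{Q}$ or $D=\Z(p^\infty)$, respectively, and let $d$ generate $C\subseteq D$. Take $Y$ from Theorem \ref{main} for $n=0$ and $\kappa=\omega_1$.

The subgroup $X$ of $Y\times\Sigma(D)$ generated by all $(x_s,0)$ and $(0,h_\alpha)$ is isomorphic to $C^{(\omega_1)}$. We identify it algebraically with a subgroup of $A$. As $Y\times\Sigma(D)$ is divisible, the identity map of $X$ extends to a homomorphism $\varphi:A\to Y\times\Sigma(D)$. Give $A$ the coarsest topology in which $\varphi$ and all homomorphisms $A\to\T$ vanishing on $X$ are continuous. These maps separate points, so this is an $\omega$-narrow Hausdorff group topology. It induces on $X$ the same topology as $Y\times\Sigma(D)$ does.

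Suppose that $\mu A$ is a topological group containing $A$ as a subgroup. By Lemma \ref{Sigma}(i) and (D3), the net $((0,h_\alpha))_\alpha$ has a cluster point $z\in\mu A$. Let $F$ be the function on $(Y\times D^{\omega_1})\setminus\{(0,q)\}$ given by Proposition \ref{function}. Since $q\notin\Sigma(D)$, the function $F\circ\varphi$ is defined and continuous on $A$. Let $f:\mu A\to\R$ be its continuous extension. For each $s$, the point $(x_s,0)+z$ is a cluster point of the net $((x_s,h_\alpha))_\alpha$. Hence
$$
f\bigl((x_s,0)+z\bigr)=\lim_\alpha F(x_s,h_\alpha)=F(x_s,q)\ge|s|.
$$
But $(x_s,0)+z$ converges to $z$ by (F1). This contradicts the continuity of $f$ at $z$.
\end{proof}

We finish this section with a positive result, which was proved in \cite{ST} under the Continuum Hypothesis.

\begin{theorem}\label{Pgroups}
Every $\omega$-narrow $P$-group $G$ is a PT-group.
\end{theorem}

\begin{proof}
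Every neighbourhood of the identity of $G$ contains a $G_\delta$-subgroup. This subgroup is open, so it has countable index. It therefore has countably many conjugates, and their intersection is open. Thus the family $\mathscr{N}$ of open normal subgroups of $G$ is a base at the identity. It is closed under countable intersections, and its members have countable index. For $N\in\mathscr{N}$, the closure $\overline N$ in $\varrho G$ is an open normal subgroup of $\varrho G$ with $\overline N\cap G=N$.

Let $\mathscr{B}$ consist of all groups $B=\bigcap_{\alpha<\omega_1}\overline{N_\alpha}$, where $N_\alpha\in\mathscr{N}$. They are normal in $\varrho G$, so
$$
G^*=\bigcap\{GB:B\in\mathscr{B}\}
$$
is a subgroup of $\varrho G$ containing $G$ as a dense subgroup. We use (D1) to show that $G^*=\mu G$.

\smallskip
{\sl Completeness}. Let $B=\bigcap_{\alpha<\omega_1}\overline{N_\alpha}\in\mathscr{B}$. Each group $B_\alpha=\bigcap_{\beta<\alpha}\overline{N_\beta}$ is open in $\varrho G$, where $B_0=\varrho G$. So $\varrho G\setminus B$ is the disjoint union of the clopen sets $B_\alpha\setminus B_{\alpha+1}$. It embeds as a closed subspace into the product of $\varrho G$ with a discrete space, and so it is Dieudonn\'e complete. The same holds for the complement of any coset of $B$.

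Now $G^*$ is the intersection of the sets $\varrho G\setminus pB$, taken over all $B\in\mathscr{B}$ and $p\in\varrho G$ with $pB\cap G=\emptyset$. The diagonal map embeds $G^*$ as a closed subspace into the product of these sets and $\varrho G$. Hence $G^*$ is Dieudonn\'e complete.

\smallskip
{\sl Extension of maps}. Let $f$ be a continuous map from $G$ to a metrizable space. Its fibres are $G_\delta$-sets, so $f$ is locally constant. It suffices to find, for each $p\in G^*$, some $N\in\mathscr{N}$ such that $f$ is constant on $p\overline N\cap G$. These constants then define a locally constant extension of $f$ over $G^*$.

Suppose that there is no such $N$ for some $p\in G^*$. By recursion, taking intersections at limit steps, choose a decreasing sequence $(N_\alpha)_{\alpha<\omega_1}$ in $\mathscr{N}$ and points $a_\alpha,b_\alpha\in p\overline{N_\alpha}\cap G$ such that $f(a_\alpha)\ne f(b_\alpha)$ and $f$ is constant on each of the cosets $a_\alpha N_{\alpha+1}$ and $b_\alpha N_{\alpha+1}$. Since $p\in G^*$, there is $g\in G$ with $p\overline{N_\alpha}\cap G=gN_\alpha$ for all $\alpha$. Choose $N\in\mathscr{N}$ such that $f$ is constant on $gN$.

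The groups $NN_\alpha/N$ form a decreasing $\omega_1$-sequence of subsets of the countable group $G/N$. So $NN_\alpha=NN_{\alpha+1}$ for some $\alpha$. Then $a_\alpha,b_\alpha\in gNN_{\alpha+1}$, which means that $a_\alpha N_{\alpha+1}$ and $b_\alpha N_{\alpha+1}$ both meet $gN$. This gives $f(a_\alpha)=f(g)=f(b_\alpha)$, a contradiction.
\end{proof}

\section{Technical lemmas}

Let $K=\{0,1\}^\omega$ be the Cantor set. Put $I=\Fin(K)$ and $I_m=\{s\in I:|s|=m\}$ for $m\in\N$. For $s\in I$ and $k\in\omega$, let $s\res k=\{x\res k:x\in s\}$. For distinct $x,y\in K$, let $\Delta(x,y)=\min\{k:x(k)\ne y(k)\}$.

Listing each set in increasing lexicographic order identifies $I_m$ with an open subset of $K^m$. We give $I$ the topology of the disjoint sum of these spaces. Then $I$ is Polish, and the maps $s\mapsto|s|$ and $s\mapsto s\res k$ are locally constant.

Define $\eps:I\times I\times K\to\{0,1\}$ by letting $\eps(s,t,y)=1$ if and only if $|s|=|t|$ and there is $r\in\omega$ such that
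\begin{equation}\label{witness}
s\res r=t\res r\quad\text{and}\quad y\res r\notin t\res r.
\end{equation}

\begin{lemma}\label{eps}
Let $s,t\in I$, $y\in K$ and $k\in\omega$.
\begin{itemize}
\item[(i)] If $y\in t$, then $\eps(s,t,y)=0$. If $y\notin t$, then $\eps(t,t,y)=1$.
\item[(ii)] Suppose that $y\res k\notin t\res k$. Then $\eps(s,t',y')=\eps(s,t,y)$ whenever $|t'|=|t|$, $t'\res k=t\res k$ and $y'\res k=y\res k$.
\item[(iii)] Suppose that $s\res k\ne t\res k$. Then $\eps(s',t,y')=\eps(s,t,y)$ whenever $|s'|=|s|$, $s'\res k=s\res k$ and $y'\res k=y\res k$.
\item[(iv)] If $s\res k\ne t\res k$ and $y\res k\in (s\res k)\cup (t\res k)$, then $\eps(s,t,y)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) is immediate. In (ii), if some $r\ge k$ satisfies \eqref{witness}, then so does $k$. In (iii) and (iv), no $r\ge k$ satisfies \eqref{witness}. So in all three cases only the values $r\le k$ matter, and for these \eqref{witness} depends only on $s\res k$, $t\res k$ and $y\res k$. This proves (ii) and (iii). In (iv), the conditions $r\le k$ and $s\res r=t\res r$ imply $y\res r\in t\res r$, so \eqref{witness} always fails.
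\end{proof}

\begin{lemma}\label{rows}
Let $Z$ be dense in $K$, let $m\in\N$, and let $S\subseteq\Fin(Z)$ be finite. Then there is a finite set $Z_0\subseteq Z$ with the following property: for every $s\in I_m\setminus S$, some $z\in Z_0\setminus s$ satisfies $\eps(s,t,z)=0$ for all $t\in S$.
\end{lemma}

\begin{proof}
Since $\eps(s,t,z)=0$ when $|s|\neq|t|$, we may assume that $S\subseteq I_m$. Choose $k$ such that the sets $t\res k$, $t\in S$, are pairwise distinct. Let $Z_0\subseteq Z$ be a finite set which contains $\bigcup S$ and at least $m+1$ extensions of each member of $\{0,1\}^k$. Fix $s\in I_m\setminus S$.

\smallskip
{\sl Case 1}. $s\res k\ne t\res k$ for all $t\in S$. Choose $z\in Z_0\setminus s$ with $z\res k\in s\res k$, and apply Lemma \ref{eps}(iv).

\smallskip
{\sl Case 2}. $s\res k=t_0\res k$ for some $t_0\in S$. As $s\ne t_0$ and $|s|=|t_0|$, there is $z\in t_0\setminus s$. Then $z\in Z_0$, and $\eps(s,t_0,z)=0$ by Lemma \ref{eps}(i). For every other $t\in S$ we have $s\res k\ne t\res k$ and $z\res k\in s\res k$, so Lemma \ref{eps}(iv) applies.
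\end{proof}

Let $l,m\in\N$. We write the points of $K^l\times I^m$ as $(y_1,\dots,y_l,\sigma)$, with $\sigma\in I^m$. A {\em wall\/} is a subset of $K^l\times I^m$ defined by one equation of the form $y_j=z$, where $z\in K$ is fixed, or of the form $y_j=y_{j'}$, where $j\ne j'$. Walls are closed. A non-empty closed set $P\subseteq K^l\times I^m$ is {\em large\/} if its intersection with each wall is nowhere dense in $P$.

\begin{lemma}\label{avoid}
Let $P\subseteq K^l\times I^m$ be large, and let $Q\subseteq K$ have size less than $\cont$. Then $P$ has a point whose first $l$ coordinates are pairwise distinct and lie outside $Q$.
\end{lemma}

\begin{proof}
The set $P_0$ of points of $P$ whose first $l$ coordinates are pairwise distinct is open and dense in $P$. Every point lies in a wall, so $P$ has no isolated points. Thus $P_0$ is a non-empty perfect Polish space.

Let $R\subseteq P_0\times P_0$ consist of the pairs $((y_1,\dots,y_l,\sigma),(y'_1,\dots,y'_l,\sigma'))$ with $\{y_1,\dots,y_l\}\cap\{y'_1,\dots,y'_l\}\ne\emptyset$. The set $R$ is closed, and each of its sections is covered by finitely many walls. Hence $R$ is nowhere dense. By the Mycielski--Kuratowski theorem \cite[Theorem 19.1]{Ke}, there is a Cantor set $C\subseteq P_0$ such that $(p,p')\notin R$ for all distinct $p,p'\in C$. Each element of $Q$ occurs among the first $l$ coordinates of at most one point of $C$. Since $|Q|<|C|$, the lemma follows.
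\end{proof}

\begin{lemma}\label{colouring}
Let $\Lambda$ be a non-empty finite set. One can choose $c(t,y)\in\Lambda$, for $t\in I$ and $y\in K\setminus t$, so that the following conditions hold.
\begin{itemize}
\item[(i)] For each $t\in I$, the function $c(t,\cdot)$ is locally constant on $K\setminus t$.
\item[(ii)] For all $l,m\in\N$, every large $P\subseteq K^l\times I^m$ contains a point $p=(z_1,\dots,z_l,\sigma)$ with the following property. Given a finite $S\subseteq I$, a map $\psi:S\to\Lambda$ and a neighbourhood $V$ of $p$, there is $(y_1,\dots,y_l,\sigma')\in P\cap V$ such that no $y_j$ lies in $\bigcup S$, and
$$
c(t,y_j)=\psi(t)\quad\text{whenever } t\in S \text{ and } z_j\in t.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Since $|I|=\cont$, the product $\Lambda^I$ of discrete spaces is separable by the Hewitt--Marczewski--Pondiczery theorem \cite[Theorem 2.3.15]{Eng}. Let $(\varphi_r)_{r\in\omega}$ list a dense subset of $\Lambda^I$, with each term repeated infinitely often. Then every map from a finite subset of $I$ to $\Lambda$ is a restriction of $\varphi_r$ for infinitely many $r$.

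Enumerate the large subsets of all the spaces $K^l\times I^m$ as $\{P_\alpha:\alpha<\cont\}$. By transfinite recursion we attach functions $\theta_z:\omega\to\omega$ to points $z\in K$, treating finitely many points at each step.

\smallskip
{\sl Recursive step}. Let $\alpha<\cont$ and $P_\alpha\subseteq K^l\times I^m$. Fewer than $\cont$ points have been treated so far. By Lemma \ref{avoid}, there is $p_\alpha=(z_1,\dots,z_l,\sigma)\in P_\alpha$ such that $z_1,\dots,z_l$ are distinct and untreated. The walls $y_j=z_j$ are nowhere dense in $P_\alpha$. So there is a sequence of points
$$
p_\alpha^r=(y_1^r,\dots,y_l^r,\sigma^r)\in P_\alpha\qquad(r\in\omega)
$$
converging to $p_\alpha$ with $y_j^r\ne z_j$ for all $j$ and $r$. Passing to a subsequence, we may assume that $r\mapsto\Delta(z_j,y_j^r)$ is strictly increasing for each $j$. Choose $\theta_{z_1},\dots,\theta_{z_l}$ so that
\begin{equation}\label{theta}
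\theta_{z_j}\bigl(\Delta(z_j,y_j^r)\bigr)=r\quad\text{for all } j \text{ and } r.
\end{equation}

\smallskip
After the recursion, put $\theta_z=0$ for every untreated $z$. Given $t\in I$ and $y\in K\setminus t$, let $z$ be the lexicographically first point of $t$ at which $\Delta(\cdot,y)$ attains its maximum on $t$, and define
$$
c(t,y)=\varphi_r(t),\quad\text{where } r=\theta_z(\Delta(z,y)).
$$
The numbers $\Delta(z,y)$, $z\in t$, are locally constant functions of $y\in K\setminus t$. This gives (i).

To check (ii) for $P=P_\alpha$, take $p=p_\alpha$ and keep the notation of step $\alpha$. Let $S$, $\psi$ and $V$ be given. Recall that $y_j^r\to z_j$ and $y_j^r\ne z_j$. So, for all sufficiently large $r$, we have $p_\alpha^r\in V$, no $y_j^r$ lies in $\bigcup S$, and $z_j$ is the only point of maximum of $\Delta(\cdot,y_j^r)$ on each $t\in S$ containing $z_j$. For such $r$ and $t$, equation \eqref{theta} yields $c(t,y_j^r)=\varphi_r(t)$. It remains to choose a sufficiently large $r$ with $\varphi_r\res S=\psi$.
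\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof:section}

Fix a dense set $Z\subseteq K$ of size $\kappa$, taking $Z=K$ if $\kappa=\cont$. Let $J=\Fin(Z)$ and $E=D^{\{0,\dots,n\}}$. Since $|J|=\kappa$, we may take $Y=E^{(J)}$. For $v\in E$ and $t\in J$, let $[v,t]\in Y$ have the value $v$ at $t$ and the value $0$ elsewhere. These elements generate $Y$.

Let $\Lambda$ be the family of non-empty subsets of $\{0,\dots,n\}$. We identify $L\in\Lambda$ with the homomorphism $E\to D$ given by $v\mapsto\sum_{i\in L}v(i)$. Take $c$ from Lemma \ref{colouring}, and write $c_{t,y}:E\to D$ for the homomorphism $c(t,y)$. To each $a\in Y$ we assign the function $\widehat a:J\times K\to D$ defined by the finite sum
\begin{equation}\label{hat}
\widehat a(s,y)=\sum_{t\in J,\ y\notin t}\eps(s,t,y)\,c_{t,y}(a(t)).
\end{equation}
For $z\in Z$ and $s\in J$, define the {\em row\/} and {\em column\/} homomorphisms $R_z:Y\to D^J$ and $C_s:Y\to E\times D^K$ by
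$$
R_z(a)=\widehat a(\cdot,z)\quad\text{and}\quad C_s(a)=\bigl(a(s),\widehat a(s,\cdot)\bigr).
$$

\begin{claim}\label{countable}
The groups $R_z(Y)$ and $C_s(Y)$ are countable.
\end{claim}

\begin{proof}
The element $R_z([v,t])$ is zero if $z\in t$. Otherwise it equals $\eps(\cdot,t,z)\delta$ for some $\delta\in D$. By Lemma \ref{eps}(ii), the function $\eps(\cdot,t,z)$ is determined by the triple $(|t|,k,t\res k)$, where $k$ is any integer with $z\res k\notin t\res k$. There are countably many such triples. So $R_z(Y)$ is countably generated, and hence countable.

Let $t\ne s$ and $a=[v,t]$, and choose $k$ with $s\res k\ne t\res k$. By Lemma \ref{eps}(iii) and (iv), the function $\eps(s,t,\cdot)$ is locally constant and vanishes on a neighbourhood of $t$. Together with Lemma \ref{colouring}(i), this shows that $\widehat a(s,\cdot):K\to D$ is locally constant. There are only countably many locally constant functions $K\to D$. The remaining generators $C_s([v,s])$, $v\in E$, also form a countable set. So $C_s(Y)$ is countable.
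\end{proof}

{\sl The topology}. The group $\T^\omega$ is divisible, and its torsion-free rank and all its $p$-ranks equal $\cont$. It therefore contains a copy of every abelian group of size at most $\cont$. For each $m\in\N$, fix an injective homomorphism $\iota_m:E^{(J\cap I_m)}\to\T^\omega$. Let $\rho\le 1$ be an invariant metric inducing the topology of $\T^\omega$, and put
$$
\|a\|=\sum_{m\in\N}2^{-m}\rho\bigl(\iota_m(a\res(J\cap I_m)),0\bigr)\quad\text{for } a\in Y.
$$
The metric $\|a-b\|$ gives $Y$ the topology of a subgroup of $(\T^\omega)^\N$, which is second countable. Note that $\|[v,t]\|\le 2^{-|t|}$.

Equip $Y$ with the coarsest group topology which refines this metric topology and makes the kernels of all $R_z$ and $C_s$ open. By Claim \ref{countable}, $Y$ is a subgroup of a product of $\kappa$ second countable groups. This proves item (i) of the theorem.

\smallskip
{\sl The funnel}. For $0\le i\le n$, let $v_i\in E$ have the value $d$ at $i$ and the value $0$ elsewhere. For $s\in J$ and $z\in Z$, define
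\begin{align*}
x_s&=([v_0,s],\dots,[v_n,s]),\qquad N_z=(\ker R_z)^{n+1},\\
U_s&=\bigl\{(a_0,\dots,a_n)\in Y^{n+1}: C_s(a_i)=C_s([v_i,s])\text{ and }\|a_i\|<2^{1-|s|}\text{ for all }i\bigr\}.
\end{align*}
The sets $U_s$ and $N_z$ are open, and $x_s\in U_s$. The points $x_s$ are independent and have the same order as $d$. So item (ii) of the theorem follows from the next claim.

\begin{claim}
These sets and points form a $\kappa$-funnel at $0$ in $Y^{n+1}$.
\end{claim}

\begin{proof}
We have $\|[v,t]\|\le2^{-|t|}$. Moreover, $R_z([v,t])=0$ when $z\in t$, and $C_s([v,t])=0$ when $|t|>|s|$. Hence the net $([v,t])_{t\in J}$ converges to $0$ for every $v\in E$. This is (F1).

Let $(a_0,\dots,a_n)\in U_s$ and $z\in Z\setminus s$. By the definition of $U_s$ and Lemma \ref{eps}(i), we have $\widehat{a_i}(s,z)=c_{s,z}(v_i)$ for all $i$. This value is $d$ when $i$ belongs to the non-empty set $c(s,z)$. Thus
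\begin{equation}\label{nonzero}
\text{if } (a_0,\dots,a_n)\in U_s \text{ and } z\in Z\setminus s,\text{ then } \widehat{a_i}(s,z)\ne0 \text{ for some } i.
\end{equation}
This gives (F2).

For (F3), let $b=(b_0,\dots,b_n)\ne0$. Choose $i$ and $\delta>0$ with $\|b_i\|>\delta$. The neighbourhood $\{a:\|a_i\|>\delta\}$ of $b$ misses $U_s$ whenever $2^{1-|s|}\le\delta$, which leaves finitely many values of $|s|$. It is therefore enough to find, for a fixed $m\in\N$, a neighbourhood of $b$ meeting $U_s$ for only finitely many $s\in J\cap I_m$.

Let $S\subseteq J$ be the union of the supports of $b_0,\dots,b_n$, and let $Z_0$ be given by Lemma \ref{rows}. Put $V=b+\bigcap_{z\in Z_0}N_z$. For $s\in (J\cap I_m)\setminus S$, there is $z\in Z_0\setminus s$ with $\eps(s,t,z)=0$ for all $t\in S$. By \eqref{hat}, every $(a_0,\dots,a_n)\in V$ satisfies $\widehat{a_i}(s,z)=\widehat{b_i}(s,z)=0$ for all $i$. So $V\cap U_s=\emptyset$ by \eqref{nonzero}.
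\end{proof}

{\sl Tightness}. Item (iii) is trivial for $n=0$. Assume from now on that $n\ge1$, $\kappa=\cont$ and $D=\Z(2)$. Then $Z=K$ and $J=I$, and $\Lambda$ is the set of all non-zero linear functionals on the $(n+1)$-dimensional vector space $E$ over $\Z(2)$. For $a=(a_1,\dots,a_n)\in Y^n$, let $S(a)\subseteq I$ be the union of the supports of $a_1,\dots,a_n$, and put
$$
B(a)=\{y\in K:R_y(a_i)=0\text{ for all }i\},\qquad O(a)=\{s\in I:C_s(a_i)=0\text{ for all }i\}.
$$

The set $O(a)$ is open in $I$. Indeed, if $s\in O(a)$, then $s\notin S(a)$, so there is $k$ with $s\res k\ne t\res k$ for all $t\in S(a)$. If $|s'|=|s|$ and $s'\res k=s\res k$, then $s'\notin S(a)$, and Lemma \ref{eps}(iii) gives $\widehat{a_i}(s',\cdot)=\widehat{a_i}(s,\cdot)=0$ for all $i$. Thus $s'\in O(a)$.

The sets $B(a)$ need not be open, but they satisfy the following version of the Lindel\"of property.

\begin{claim}\label{cover}
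Let $l\in\omega$, $m\in\N$ and $A\subseteq Y^n$. If the sets $B(a)^l\times O(a)^m$, $a\in A$, cover $K^l\times I^m$, then countably many of them do.
\end{claim}

\begin{proof}
We fix $m$ and use induction on $l$, for all $A$ at once. For $l=0$ we have an open cover of a second countable space. Let $l\ge1$. Call a subset of $K^l\times I^m$ {\em small\/} if countably many members of the given cover suffice to cover it.

Every wall is small. Indeed, for $z\in K$, the sets $B(a)^{l-1}\times O(a)^m$ with $a\in A$ and $z\in B(a)$ cover $K^{l-1}\times I^m$. By the inductive hypothesis, countably many such $a$ suffice. The corresponding sets $B(a)^l\times O(a)^m$ cover every wall $y_j=z$, and also every wall $y_j=y_{j'}$.

The union $W$ of all small open sets is small, by second countability. Suppose that its complement $P$ is non-empty. If $V$ is open and $V\cap P$ lies in a wall, then $V\subseteq W\cup(V\cap P)$ is small, and so $V\cap P=\emptyset$. Hence $P$ is large. Let $p=(z_1,\dots,z_l,\sigma)\in P$ be the point from Lemma \ref{colouring}(ii). Choose $a\in A$ with $p\in B(a)^l\times O(a)^m$, and let $S=S(a)$.

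For each $t\in S$, the $n$ vectors $a_1(t),\dots,a_n(t)$ do not span $E$. So some $\psi(t)\in\Lambda$ vanishes on all of them. By Lemmas \ref{eps}(ii) and \ref{colouring}(i), each $z_j$ has an open neighbourhood $V_j\subseteq K$ such that
\begin{equation}\label{same}
y\notin t,\qquad \eps(\cdot,t,y)=\eps(\cdot,t,z_j)\qquad\text{and}\qquad c_{t,y}=c_{t,z_j}
\end{equation}
whenever $y\in V_j$, $t\in S$ and $z_j\notin t$. By Lemma \ref{colouring}(i), the set
$$
V_j'=\Bigl\{y\in V_j\setminus\bigcup S:\ c(t,y)=\psi(t)\text{ for every }t\in S\text{ containing }z_j\Bigr\}
$$
is open.

We check that $V_j'\subseteq B(a)$. Let $y\in V_j'$, and compare the sums \eqref{hat} for $\widehat{a_i}(\cdot,y)$ and $\widehat{a_i}(\cdot,z_j)$. A set $t\in S$ with $z_j\notin t$ contributes the same term to both, by \eqref{same}. A set $t\in S$ with $z_j\in t$ does not occur in the second sum, and it contributes zero to the first by the choice of $\psi(t)$. Hence $R_y(a_i)=R_{z_j}(a_i)=0$ for all $i$, as required.

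The open set $V_1'\times\dots\times V_l'\times O(a)^m$ is thus contained in $B(a)^l\times O(a)^m$. It is small, so it misses $P$. But it meets $P$ by Lemma \ref{colouring}(ii), applied to $S$, $\psi$ and $V=V_1\times\dots\times V_l\times O(a)^m$. This contradiction shows that $W=K^l\times I^m$, so the whole space is small.
\end{proof}

Finally, let $0$ be in the closure of a set $A\subseteq Y^n$. The sets
\begin{equation}\label{base}
\bigl\{a\in Y^n:\ \max_i\|a_i\|<1/m\ \text{ and }\ \xi\in B(a)^m\times O(a)^m\bigr\},
\end{equation}
where $m\in\N$ and $\xi\in K^m\times I^m$, form a base at $0$ in $Y^n$. Let $A_m=\{a\in A:\max_i\|a_i\|<1/m\}$. Since $A$ meets every set \eqref{base}, the sets $B(a)^m\times O(a)^m$, $a\in A_m$, cover $K^m\times I^m$. By Claim \ref{cover}, those with $a$ in some countable $A_m'\subseteq A_m$ already do. The countable set $\bigcup_{m\in\N}A_m'\subseteq A$ then meets every set \eqref{base}, so it has $0$ in its closure. By homogeneity, $Y^n$ is countably tight. This proves item (iii) and finishes the proof of Theorem \ref{main}.

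\section{Questions}

Claim \ref{cover} produces countable sets accumulating at $0$, but it gives no convergent sequences. This leaves open a stronger form of Theorem \ref{powers}.

\begin{question}
Is there in ZFC a Fr\'echet--Urysohn group, or at least a sequential group, whose square is not a PT-group?
\end{question}

The proof of Theorem \ref{abelian} uses the group operation on $\mu A$, and so its conclusion is weaker than that of Theorem \ref{small}.

\begin{question}
Does every uncountable abelian group have an $\omega$-narrow group topology whose Dieudonn\'e completion is not homogeneous?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ar} A.~V. Arhangel'skii, \emph{Moscow spaces, Pestov--Tka\v cenko Problem, and $C$-embeddings}, Comment. Math. Univ. Carolin. \textbf{41} (2000), 585--595.

\bibitem{AH} A.~V. Arhangel'skii and M.~Hu\v sek, \emph{Extensions of topological and semitopological groups and the product operation}, Comment. Math. Univ. Carolin. \textbf{42} (2001), 173--186.

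\bibitem{AT} A.~V. Arhangel'skii and M.~Tkachenko, \emph{Topological Groups and Related Structures}, Atlantis Press and World Scientific, 2008.

\bibitem{CR} W.~W. Comfort and K.~A. Ross, \emph{Pseudocompactness and uniform continuity in topological groups}, Pacific J. Math. \textbf{16} (1966), 483--496.

\bibitem{Eng} R.~Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{Fu} L.~Fuchs, \emph{Infinite Abelian Groups}, Vol.~I, Academic Press, New York, 1970.

\bibitem{Hu} M.~Hu\v sek, \emph{The Hewitt realcompactification of a product}, Comment. Math. Univ. Carolin. \textbf{11} (1970), 393--395.

\bibitem{Ke} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{Pr1} T.~C. Przymusi\'nski, \emph{On the notion of $n$-cardinality}, Proc. Amer. Math. Soc. \textbf{69} (1978), 333--338.

\bibitem{Pr2} T.~C. Przymusi\'nski, \emph{Normality and paracompactness in finite and countable Cartesian products}, Fund. Math. \textbf{105} (1980), 87--104.

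\bibitem{ST} M.~Sanchis and M.~Tkachenko, \emph{Dieudonn\'e completion and PT-groups}, Appl. Categ. Structures \textbf{20} (2012), 1--20.

\bibitem{To} S.~Todor\v cevi\'c, \emph{Some applications of $S$ and $L$ combinatorics}, Ann. New York Acad. Sci. \textbf{705} (1993), 130--167.

\bibitem{VM} H.~A. Voloshyn and V.~K. Maslyuchenko, \emph{The topologization of the space of separately continuous functions}, Carpathian Math. Publ. \textbf{5} (2013), 199--207.

\bibitem{XT} L.-H. Xie and M.~Tkachenko, \emph{Simply $sm$-factorizable (para)topological groups and their completions}, arXiv:1908.08627.

\end{thebibliography}

\end{document}
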